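\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Wo}{W^{1,p}_0(\Omega)}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hs}{H_{\rm sub}}
\newcommand{\Hc}{H_{\rm crit}}

\begin{document}
\title[Arbitrary singularities and critical growth]{Nonhomogeneous problems with an arbitrary singularity and up to critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem $-{\rm div}\,a(Du)=\lambda\vartheta(u)+f(z,u)$, where the operator is nonhomogeneous with $p$-growth and $f$ is superlinear. We find $\lambda^*>0$ such that there are at least two positive solutions for $\lambda<\lambda^*$, at least one for $\lambda=\lambda^*$, and none for $\lambda>\lambda^*$. The nonincreasing function $\vartheta$ may blow up at zero at any rate, and $f$ may be subcritical or critical. The critical case covers the $p$-Laplacian for all $1<p<N$ and the $(p,q)$-Laplacian for $q<p-1+p/N$. Counterexamples show that this range of $q$ is optimal, and that in the subcritical case superlinearity alone does not yield a second solution.
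\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega\subseteq\RR^N$ is a bounded domain of class $C^2$. We ask, for each $\lambda>0$, how many positive solutions there are to
\begin{equation}\tag{$P_\lambda$}\label{P}
-{\rm div}\,a(Du(z))=\lambda\vartheta(u(z))+f(z,u(z))\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}

The map $a$ is the gradient of a convex function with $p$-growth. It need not be homogeneous or isotropic. The main examples are the $p$-Laplacian $\Delta_p$ and the $(p,q)$-Laplacian $\Delta_p+\Delta_q$, where $1<q<p$.

The function $\vartheta$ is only assumed to be positive, continuous and nonincreasing. Thus $x^{-\beta}$ is allowed for every $\beta>0$, and so is $e^{1/x}$. The perturbation $f\ge0$ is $(p-1)$-superlinear, with subcritical or critical growth. Theorem \ref{main} gives a number $\lambda^*\in(0,\infty)$ such that \eqref{P} has
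\begin{itemize}
\item at least two positive solutions when $0<\lambda<\lambda^*$;
\item at least one when $\lambda=\lambda^*$;
\item none when $\lambda>\lambda^*$.
\end{itemize}
The smallest solution exists on $(0,\lambda^*]$, and it is strictly increasing and left continuous in $\lambda$. In particular, all this holds for
\begin{equation}\label{model}
-\Delta_pu=\lambda u^{-\beta}+u^{r-1}
\end{equation}
with any $p>1$, any $\beta>0$ and any finite $r\in(p,p^*]$. It also holds with $\Delta_p+\Delta_q$ in place of $\Delta_p$, provided that $r<p^*$ or $q<p-1+p/N$.

Our starting point is the theorem of Papageorgiou, R\u adulescu \& Repov\v s \cite{PRR}. They obtained this picture when $\vartheta(x)$ is comparable to $x^{-\beta}$ near zero with $\beta<1$, and $f$ is subcritical and satisfies a quasimonotonicity condition. We remove the restriction on the singularity, admit critical growth and weaken the other hypotheses. One might hope that superlinearity and at most critical growth are all that is needed at infinity. Theorem \ref{sharp} shows that this is false. The second solution can be missing for a perturbation comparable to a subcritical power. It can also be missing in the critical case for every $q\geq p-1+p/N$.

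For the Laplacian, global multiplicity in \eqref{model} is due to Haitao \cite{Ha} when $\beta<1$, and to Hirano, Saccon \& Shioji \cite{HSS} for all $\beta>0$. Giacomoni, Schindler \& Tak\'a\v c \cite{GST} treated the $p$-Laplacian with $\beta<1$. Their critical case requires $p\in(\frac{2N}{N+2},2]\cup(\frac{3N}{N+3},3)$. For $\beta\ge1$ and general $p$, Santos, Giacomoni \& Santos \cite{SGS} found two solutions for small $\lambda$. They obtained a solution at $\lambda^*$ for subcritical $r$ in strictly convex domains, and left the general case open. Kumar, R\u adulescu \& Sreenadh \cite{KRS} studied the critical $(p,q)$-problem with $\beta<1$. The bound $q<p-1+p/N$ appears there, in a multiplicity result for small $\lambda$ and $\frac{2N}{N+2}<p<3$. More recently, Dhanya \& Pramanik \cite{DP} proved global multiplicity for mixed local-nonlocal operators, with $\beta<1$ and, in the critical case, $p<3$. For $p\neq2$ we know of no earlier global multiplicity theorem that covers all $\beta>0$, or the critical power for all $p<N$.

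With a strong singularity, solutions need not lie in $C^1(\overline\Omega)$ or in $\Wo$; see Lazer \& McKenna \cite{LM}. So we cannot use a Hopf-type comparison at the boundary or a ``$C^1$ versus $W^{1,p}$'' theorem. Instead, an interior comparison principle produces a strict supersolution that is positive up to the boundary. Below it lies a potential well whose depth is uniform along a sequence of regularized functionals. The idea of proving local minimality by truncating at a supersolution comes from Alama \& Tarantello \cite{AT} and is used in \cite{Ha}. The critical case follows the strategy of Brezis \& Nirenberg \cite{BN}, with a bubble cut off on a shrinking ball as in Ho, Perera \& Sim \cite{HPS}. We take the maximum of the first solution and a raised bubble, rather than their sum. This avoids the cross terms that restrict $p$.

\section{Mathematical background and hypotheses}

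We write $\|u\|=\|Du\|_p$, $u^\pm=\max\{\pm u,0\}$, $u\wedge v=\min\{u,v\}$ and $p'=p/(p-1)$. The critical exponent is $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise. The positive constants $c,C$ may change from line to line. Let $\mathcal C$ be the space of functions in $C(\overline\Omega)\cap C^1(\Omega)$ that vanish on $\partial\Omega$. Convergence in $\mathcal C$ means uniform convergence together with locally uniform convergence of the gradients.

We use the mountain pass theorem without a compactness assumption.

\begin{theorem}[{\cite[Chapter IV]{Ek}}]\label{MP}
Let $X$ be a Banach space and $\varphi\in C^1(X,\RR)$. Let $c$ be the infimum of $\max\varphi$ over all paths from $u_0$ to $u_1$. If $c>\max\{\varphi(u_0),\varphi(u_1)\}$, then there is a sequence with $\varphi(v_j)\to c$ and $(1+\|v_j\|_X)\varphi'(v_j)\to0$.
\end{theorem}

Let $1<p<\infty$, and let $l\in C^1(0,\infty)$ satisfy
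\[
0<c\le tl'(t)/l(t)\le C,\qquad ct^{p-1}\le l(t)\le C(1+t^{p-1})\qquad(t>0).
\]

\smallskip
$H(a)$: $a=\nabla G$, where $G\in C^1(\RR^N)\cap C^2(\RR^N\setminus\{0\})$, $G(0)=0$, $a(0)=0$, and for all $y\ne0$ and $\xi\in\RR^N$
\[
|\nabla a(y)|\le C\,\frac{l(|y|)}{|y|},\qquad \nabla a(y)\xi\cdot\xi\ge\frac{l(|y|)}{|y|}|\xi|^2.
\]

Integration along segments shows that $G$ is convex, that $a$ is strictly monotone and locally H\"older continuous, and that
\begin{equation}\label{growth}
|a(y)|\le C(1+|y|^{p-1}),\quad a(y)\cdot y\ge c|y|^p,\quad c|y|^p\le G(y)\le C(1+|y|^p).
\end{equation}
We assume $H(a)$ from now on, and write $Au=-{\rm div}\,a(Du)$ in the sense of distributions. The following facts are due to Lieberman \cite[Theorem 1.7 and p.~320]{Li}, Stampacchia \cite{St}, and Boccardo \& Murat \cite[Theorem 2.1]{BM}.

\begin{theorem}\label{known}
\begin{itemize}
\item[(a)] If $u\in W^{1,p}_{\loc}$ and $u,Au\in L^\infty_{\loc}$, then $u\in C^{1,\sigma}_{\loc}$ for some $\sigma>0$. The estimates depend only on local bounds for $u$ and $Au$.
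\item[(b)] If $u\in\Wo$ and $Au\in L^\infty$, then $\|u\|_\infty\le C|\Omega|^{p'/N}\|Au\|_\infty^{1/(p-1)}$, with $C$ independent of $\Omega$. Moreover, $u$ is bounded in some $C^{1,\sigma}(\overline\Omega)$ in terms of $\|Au\|_\infty$.
\item[(c)] Suppose that $u_n\rightharpoonup u$ in $W^{1,p}_{\loc}$ and $Au_n=g_n+e_n$, where $g_n$ is bounded in $L^1_{\loc}$ and $e_n\to0$ in $W^{-1,p'}$. Then $Du_n\to Du$ a.e.\ along a subsequence.
\end{itemize}
\end{theorem}

\begin{lemma}\label{weak}
Let $\Omega'\subseteq\Omega$ be open and $u,w\in W^{1,p}_{\loc}(\Omega')$. Suppose that $Au,Aw\in L^1_{\loc}(\Omega')$ are bounded below.
\begin{itemize}
\item[(a)] If $0\le v\in W^{1,p}_0(\Omega')$ and $Du\in L^p(\{v>0\})$, then $\int a(Du)\cdot Dv=\int(Au)v$.
\item[(b)] Suppose that, for each $\eps>0$, the function $v=(u-w-\eps)^+$ is in $W^{1,p}_0(\Omega')$ and $Du,Dw\in L^p(\{v>0\})$. If $Au\le Aw$ a.e.\ on $\{u>w\}$, then $u\le w$.
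\end{itemize}
\end{lemma}

\begin{proof}
By mollification, (a) holds for bounded $v$ with compact support. Apply this to $v\wedge\zeta_j$, where $0\le\zeta_j\in C_c^\infty(\Omega')$ and $\zeta_j\to v$ in $W^{1,p}$. Fatou's lemma gives $(Au)v\in L^1$, and we may pass to the limit. In (b), part (a) gives $\int_{\{v>0\}}(a(Du)-a(Dw))\cdot(Du-Dw)\le0$, so $v=0$.
\end{proof}

We refer to (b) simply as \emph{comparison}. Its first assumption holds if each $v$ has compact support. It also holds if $u,w\in W^{1,p}$ and $(u-w)^+\in W^{1,p}_0$. The next principle is local and needs no information at the boundary.

\begin{prop}\label{strong}
Let $u,w$ be Lipschitz in an open ball $B$. If $w\le u$ and $Au-Aw\ge c>0$ in $B$, then $w<u$ in $B$.
\end{prop}

\begin{proof}
Suppose that $u(z_0)=w(z_0)$. Take $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1=\zeta(z_0)$. For small $\eps>0$ put $v=w+\eps\zeta-u$ and $Y(t)=\int_B(v-t)^+$. By the convexity of $G$ and the local H\"older continuity of $a$, there is $\sigma>0$ such that
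\[
(a(Du)-a(Dw))\cdot Dv\le G(Dw+\eps D\zeta)-G(Dw)-\eps\,a(Dw)\cdot D\zeta\le C\eps^{1+\sigma}.
\]
For $t>0$ the function $(v-t)^+$ has compact support. Testing with it gives
\[
cY(t)\le C\eps^{1+\sigma}|\{v>t\}|=-C\eps^{1+\sigma}Y'(t)\quad\text{for a.a. }t>0.
\]
Hence $Y(\eps/2)\le|B|\exp(-c\eps^{-\sigma})$. But $v(z_0)=\eps$ and $v$ is Lipschitz uniformly in $\eps$, so $Y(\eps/2)\ge c\eps^{N+1}$. This is impossible for small $\eps$.
\end{proof}

For $\tau>0$, let $\psi_\tau\in\Wo$ solve $A\psi_\tau=\tau$. By the preceding results, $\psi_\tau\in C^1(\overline\Omega)$ and
\begin{equation}\label{torsion}
0<\psi_\tau\le C|\Omega|^{p'/N}\tau^{1/(p-1)}\quad\text{in }\Omega.
\end{equation}

We turn to the reaction.

\smallskip
$H(\vartheta)$: $\vartheta:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing.

\smallskip
$H(f)$: $f:\Omega\times[0,\infty)\to[0,\infty)$ is a Carath\'eodory function, and
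\begin{itemize}
\item[(i)] $f(z,x)\le C(1+x^{r-1})$ for some finite $r\in(p,p^*]$;
\item[(ii)] $f(z,x)/x^{p-1}\to0$ as $x\to0^+$, uniformly in $z$;
\item[(iii)] for all $M,\omega>0$ there is $d>0$ such that, for a.a.\ $z$, we have $f(z,x)\le f(z,x')+\omega$ whenever $0\le x\le x'\le M$ and $x'-x\le d$.
\end{itemize}

Condition (iii) holds if $f$ is continuous on $\overline\Omega\times[0,\infty)$. We set $f(z,x)=0$ for $x<0$, and
\[
F(z,x)=\int_0^xf(z,s)\,ds,\qquad h_\lambda(z,x)=\lambda\vartheta(x)+f(z,x).
\]
At infinity we assume one of two conditions.

\smallskip
$\Hs$: $r<p^*$, and $F(z,x)/x^p\to\infty$ as $x\to\infty$ for a.a.\ $z$. There are $\mu\ge p$, $\kappa>\max\{1,N/p\}$ and $\eta\ge0$ such that $\theta(x):=\int_\eta^x\vartheta$ is finite, $a(y)\cdot y\le\mu G(y)+C$, and the following holds. For each $\lambda>0$ there are $c_\lambda>0$ and $b_\lambda\in L^1(\Omega)$ with
\begin{equation}\label{nq}
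c_\lambda\Big(\frac{F(z,x)}{x^p}\Big)^{\kappa}\le(x-\eta)f(z,x)-\mu F(z,x)-\lambda\theta(x)+b_\lambda(z)\qquad(x\ge\eta+1).
\end{equation}

\smallskip
$\Hc$: $p<N$, and $f(z,x)=x^{p^*-1}+g(z,x)$ with $0\le g(z,x)\le C(1+x^{s-1})$ for some $s\in[1,p^*)$. Moreover,
\begin{equation}\label{q0}
G(y)=\frac{|y|^p}{p}+o(|y|^{q_0})\quad\text{as }|y|\to\infty,\qquad\text{where } q_0=p-1+\frac pN.
\end{equation}

Since $G$ is convex and $q_0<p$, \eqref{q0} implies that $a(y)\cdot y=|y|^p+o(|y|^p)$.

\begin{remark}
Inequalities like \eqref{nq} go back to Ding \& Szulkin \cite{DS} and Tang \cite{Ta}. Take $\eta=1$ and any $\vartheta$. Then \eqref{nq} holds, with $\kappa=r/(r-p)$, if $cx^\tau\le\tau F\le xf$ for large $x$ and some $\tau>\mu$. This is the Ambrosetti--Rabinowitz condition. With $\mu=p$, \eqref{nq} also holds for $f=x^{p-1}\ln(1+x)$, because $xf-pF\sim x^p/p$. Note that $\eta=0$ is available only when $\vartheta$ is integrable at zero.
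\end{remark}

\begin{remark}
The hypotheses of \cite{PRR} imply $H(a)$, $H(\vartheta)$, $H(f)$ and $\Hs$, with $\mu=p$ and $\eta=0$. Condition $H(f)$(iii) follows from the assumption there that $f+\xi_Mx^{p-1}$ is nondecreasing on $[0,M]$ for some $\xi_M$. Only \eqref{nq} needs a proof.

In \cite{PRR}, the function $e_\lambda=\lambda(x\vartheta-p\theta)+xf-pF$ satisfies $e_\lambda(z,s)\le e_\lambda(z,x)+\hat\beta_\lambda(z)$ for $0\le s\le x$, with $\hat\beta_\lambda\in L^1$. Put $E=1+e_\lambda(z,x)+\hat\beta_\lambda(z)\ge1$. The derivative of $(\lambda\theta+F)/x^p$ is $e_\lambda/x^{p+1}$, so
\[
F(z,x)/x^p\le Cs^{r-p}+Es^{-p}\qquad(1\le s\le x).
\]
Take $s=E^{1/r}$ if this is at most $x$, and use $F\le Cx^r$ otherwise. We get $(F/x^p)^{r/(r-p)}\le CE$. Finally, $x\vartheta\le\theta$ gives $e_\lambda\le xf-pF-(p-1)\lambda\theta$, and \eqref{nq} follows.
\end{remark}

Following Canino \& Degiovanni \cite{CD}, we call $u\in W^{1,p}_{\loc}(\Omega)$ a \emph{positive solution} of \eqref{P} if $u>0$ a.e., $\vartheta(u)\in L^1_{\loc}$, $(u-\eps)^+\in\Wo$ for every $\eps>0$, and $Au=h_\lambda(z,u)$. Let $S_\lambda$ be the set of positive solutions, and put
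\[
\mathcal L=\{\lambda>0:S_\lambda\ne\emptyset\},\qquad\lambda^*=\sup\mathcal L.
\]

\begin{theorem}\label{main}
Assume $H(a)$, $H(\vartheta)$, $H(f)$, and either $\Hs$ or $\Hc$. Then $0<\lambda^*<\infty$, every positive solution belongs to $\mathcal C$, and:
\begin{itemize}
\item[(a)] $S_\lambda$ has at least two elements if $0<\lambda<\lambda^*$;
\item[(b)] $S_{\lambda^*}\ne\emptyset$;
\item[(c)] $S_\lambda=\emptyset$ if $\lambda>\lambda^*$;
\item[(d)] for $0<\lambda\le\lambda^*$, the set $S_\lambda$ has a smallest element $u^*_\lambda$. If $\nu<\lambda$, then $u_\nu^*<u_\lambda^*$ in $\Omega$. The map $\lambda\mapsto u^*_\lambda$ is left continuous into $\mathcal C$.
\end{itemize}
\end{theorem}

If $x\vartheta(x)$ is bounded near zero, then testing with $(u-\eps)^+$ shows that $S_\lambda\subseteq\Wo$. So under the hypotheses of \cite{PRR} our solutions are the ones considered there, and the statements of that paper on their boundary behavior apply to them.

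\begin{theorem}\label{sharp}
Let $1<p<N$, $\beta>0$, $\vartheta(x)=x^{-\beta}$ and $\Omega=B_R(0)$. In each of the following cases $H(f)$ holds and, for all small $R$, we have $\lambda^*\ge2$ while $S_1$ has exactly one element.
\begin{itemize}
\item[(A)] $A=-\Delta_p$, the exponent $r$ satisfies $\frac{p(N-1)}{N-p}<r<p^*$, and $f$ is a suitable continuous function with $cx^{r-1}\le f(z,x)\le Cx^{r-1}$.
\item[(B)] $A=-\Delta_p-\Delta_q$ with $1<q<p$ and $q\ge q_0$, and
\[
f(z,x)=x^{p^*-1}+(1-|z|^{p'})\,\frac{x^p}{1+x^p}.
\]
\end{itemize}
\end{theorem}

Thus \eqref{nq} cannot be deleted from $\Hs$, and the range $q<q_0$ that \eqref{q0} allows for the $(p,q)$-Laplacian is optimal. We do not determine for which $r\le p(N-1)/(N-p)$ condition \eqref{nq} can be omitted.

\section{Positive solutions}

Hypotheses $H(a)$, $H(\vartheta)$ and $H(f)$ are in force in this section. From Proposition \ref{finite} on, we also assume $\Hs$ or $\Hc$. Given $\lambda_0>0$, fix $\tau\le\min\{1,\lambda_0\vartheta(2)\}$ so small that $\psi:=\psi_\tau\le1$. Below, $\lambda_0$ is always a lower bound for the parameters under consideration.

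\begin{prop}\label{reg}
{\rm(a)} If $\lambda\ge\lambda_0$ and $u\in S_\lambda$, then $u\ge\psi$ and $u\in\mathcal C$.

{\rm(b)} For each $M$, the functions $u\in\mathcal C$ with $\psi\le u\le M$ and $0\le Au\le M(1+\vartheta(u))$ form a relatively compact subset of $\mathcal C$.
\end{prop}

\begin{proof}
(a) On $\{u<\psi\}$ we have $Au\ge\tau$, so comparison gives $u\ge\psi$.

Next we show that $u$ is bounded. For $k\ge1$ put $v_k=(u-k)^+$ and $E_k=\{u>k\}$. Testing with $v_k$ gives
\[
\|v_k\|^p\le C\int_{E_k}u^r\le C\|v_k\|^r+Ck^r|E_k|.
\]
Since $\|v_k\|\to0$, we have $\|v_k\|^p\le Ck^r|E_k|$ for large $k$. By the Sobolev and H\"older inequalities, $Y(k)=\int v_k$ satisfies
\[
Y(k)\le C|E_k|^{1+\frac1N-\frac1p}\|v_k\|\le Ck^{r/p}(-Y'(k))^{1+\frac1N}.
\]
If $K$ is large and $Y(2K)>0$, integration over $[K,2K]$ yields $Y(K)\ge cK^{N+1-rN/p}\ge cK^{1-r}$, because $r\le p^*$. On the other hand, $Y(K)\le K^{1-r}\int_{E_K}u^r=o(K^{1-r})$. So $u$ is bounded.

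Now $\vartheta(u)\le\vartheta(\psi)$ is locally bounded, and hence $u\in C^1(\Omega)$. Choose $M$ with $Au\le M(1+\vartheta(u))$. Comparison gives
\begin{equation}\label{bdry}
u\le\eps+\psi_{M(1+\vartheta(\eps))}\qquad\text{for every }\eps>0.
\end{equation}
Therefore $u\in\mathcal C$.

(b) Combine \eqref{bdry} with Theorem \ref{known}(a).
\end{proof}

A \emph{supersolution} of \eqref{P} is a function $\bar u\in C(\overline\Omega)\cap C^1(\Omega)$, positive in $\Omega$, with $A\bar u\in L^\infty_{\loc}$ and $A\bar u\ge h_\lambda(z,\bar u)$. Every element of $S_\nu$ with $\nu\ge\lambda$ is one.

\begin{prop}\label{subsup}
If \eqref{P} has a supersolution, then it has a positive solution that lies below every supersolution.
\end{prop}

\begin{proof}
For $j\ge1$ and $x\ge0$ put $h^j(z,x)=\inf_{s>0}\{h_\lambda(z,s)+j|x-s|\}$. This function is $j$-Lipschitz in $x$ and is bounded when $x$ is bounded. Also $0\le h^j\le h_\lambda$, $h^j\ge\tau$ for $x\le1$, and $h^j(z,x_j)\to h_\lambda(z,x)$ whenever $x_j\to x>0$.

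Fix $j$, let $v_0=0$, and define $v_{i+1}\in\Wo\cap L^\infty$ by
\[
Av_{i+1}+jv_{i+1}=h^j(z,v_i)+jv_i.
\]
This problem is solved by convex minimization, and its solution is bounded because the right-hand side is. The right-hand side is nondecreasing in $v_i$. By induction and comparison, $v_i\le v_{i+1}\le\bar u$ for every supersolution $\bar u$. By Theorem \ref{known}(b), the $v_i$ converge in $C^1(\overline\Omega)$ to a solution $u_j$ of $Au_j=h^j(z,u_j)$.

Comparison gives $u_j\ge\psi$. By Proposition \ref{reg}(b), a subsequence of $(u_j)$ converges in $\mathcal C$. The limit is in $S_\lambda$ and lies below every supersolution.
\end{proof}

\begin{prop}\label{finite}
We have $0<\lambda^*<\infty$ and $(0,\lambda^*)\subseteq\mathcal L$.
\end{prop}

\begin{proof}
By \eqref{torsion}, there is $c>0$ such that $\psi_{ct^{p-1}}\le t$ for all $t>0$. Put $\bar u=t+\psi_{ct^{p-1}}$. By $H(f)$(ii), $f(z,\bar u)\le\frac12ct^{p-1}$ for small $t$. Then $\bar u$ is a supersolution whenever $\lambda\vartheta(t)\le\frac12ct^{p-1}$. Proposition \ref{subsup} gives $\lambda^*>0$ and $(0,\lambda^*)\subseteq\mathcal L$.

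Fix $0\le\zeta\in C_c^\infty(\Omega)$, $\zeta\ne0$. For $u\in S_\lambda$, test the equation with $\zeta^p(1+u)^{1-p}$. By \eqref{growth} and Young's inequality,
\[
\int_\Omega\frac{h_\lambda(z,u)}{(1+u)^{p-1}}\,\zeta^p\le C\int_\Omega\big(|D\zeta|^p+\zeta^{p-1}|D\zeta|\big),
\]
with $C$ independent of $\lambda$ and $u$. For a.a.\ $z$ we have $f(z,x)/x^{p-1}\to\infty$ as $x\to\infty$. Under $\Hs$, this follows from $xf\ge\mu F-b_1$. Hence $\inf_{x>0}h_\lambda(z,x)(1+x)^{1-p}\uparrow\infty$ a.e.\ as $\lambda\uparrow\infty$. By monotone convergence, $\mathcal L$ is bounded.
\end{proof}

The next barrier replaces all comparison arguments at the boundary.

\begin{prop}\label{barrier}
Let $0<\lambda<\lambda^*$. There are $\omega,\delta>0$ and $\bar w\in C^1(\overline\Omega)$, with $\min_{\overline\Omega}\bar w>0$ and $A\bar w\in L^\infty$, such that for a.a.\ $z$
\begin{equation}\label{robust}
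A\bar w(z)\ge h_\lambda(z,x)+\omega\qquad\text{for all }x\in[\bar w(z),\bar w(z)+\delta].
\end{equation}
\end{prop}

\begin{proof}
Take $\lambda'\in(\lambda,\lambda^*)$ and $\bar u\in S_{\lambda'}$. For $\nu\in(\lambda,\lambda')$ and $\eps\in(0,1)$, convex minimization gives a solution $v_{\nu,\eps}\ge\eps$ of
\begin{equation}\label{frozen}
Av=\nu\vartheta(v)+f(z,\bar u)\ \text{ in }\Omega
\end{equation}
with $v=\eps$ on $\partial\Omega$. It lies in $C^1(\overline\Omega)$, and comparison gives $\psi\le v_{\nu,\eps}\le\bar u+\eps$.

By these bounds and Theorem \ref{known}(a), along a sequence $\eps\to0$ the functions $v_{\nu,\eps}$ converge uniformly and in $C^1_{\loc}$. The limit $v_\nu\in\mathcal C$ solves \eqref{frozen} and satisfies $\psi\le v_\nu\le\bar u$. Near a point where $v_\nu=\bar u$ we would have $A\bar u-Av_\nu=\lambda'\vartheta(\bar u)-\nu\vartheta(v_\nu)\ge c>0$. So Proposition \ref{strong} gives $v_\nu<\bar u$ in $\Omega$. Moreover, $v_\nu\to\bar u$ uniformly as $\nu\uparrow\lambda'$. Indeed, $(v_\nu)$ is relatively compact in $\mathcal C$, and by comparison $\bar u$ is the only positive solution in $\mathcal C$ of \eqref{frozen} with $\nu=\lambda'$.

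Put $M=\|\bar u\|_\infty$ and $\omega=\frac14(\lambda'-\lambda)\vartheta(M+1)$. Choose $d\in(0,1)$ as in $H(f)$(iii), and so small that $f(z,x)\le\omega$ for $x\le3d$. Fix $\nu\ge(\lambda+\lambda')/2$ with $\bar u-v_\nu<d$. The set $K=\{\bar u\ge d\}$ is compact in $\Omega$. So there are $\eps,\delta\in(0,d]$ for which $\bar w=v_{\nu,\eps}$ satisfies
\[
\bar u-d\le\bar w\le\bar u-\delta\quad\text{on }K.
\]
Let $x\in[\bar w(z),\bar w(z)+\delta]$. If $z\in K$, then $\bar u(z)-d\le x\le\bar u(z)$. If $z\notin K$, then $x\le3d$. In both cases $f(z,x)\le f(z,\bar u(z))+\omega$. Therefore
\[
A\bar w(z)-h_\lambda(z,x)\ge(\nu-\lambda)\vartheta(M+1)-\omega\ge\omega.\qedhere
\]
\end{proof}

We now regularize the singular term. For $n\ge1$ and $x\in\RR$, let
\[
\vartheta_n(z,x)=\vartheta\big(\max\{x,\psi(z),1/n\}\big),\qquad h_{\lambda,n}=\lambda\vartheta_n+f.
\]
Then $\vartheta_n$ is bounded, and $\vartheta_n(z,x)\le\vartheta(x)$ for $x>0$. On $\Wo$, define the $C^1$-functionals
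\begin{align*}
\Psi_{\lambda,n}(u)&=\int_\Omega G(Du)-\lambda\int_\Omega\int_0^{u}\vartheta_n(z,x)\,dx\,dz+C_{\lambda,n},\\
\varphi_{\lambda,n}(u)&=\Psi_{\lambda,n}(u)-\int_\Omega F(z,u).
\end{align*}
The functional $\Psi_{\lambda,n}$ is convex and coercive. We choose the constant $C_{\lambda,n}$ so that
\[
\min\Psi_{\lambda,n}=0.
\]
This normalization removes the part of the energy that may diverge as $n\to\infty$. We omit the index $\lambda$ when it is clear from the context.

\begin{prop}\label{well}
Let $\lambda_0\le\lambda<\lambda^*$. Take $\bar w,\delta$ from Proposition \ref{barrier}, and put $P(u)=\|(u-\bar w-\delta/2)^+\|$. There are $\rho,d_0>0$, independent of $n$, and critical points $w_n$ of $\varphi_n$ such that $\psi\le w_n\le\bar w$, $m_n:=\varphi_n(w_n)\le0$, and
\[
\varphi_n\ge m_n\ \text{ on }\{P\le\rho\},\qquad\varphi_n\ge m_n+d_0\ \text{ on }\{P=\rho\}.
\]
\end{prop}

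\begin{proof}
On the convex set $\{u\le\bar w\}$, the functional $\varphi_n$ is coercive and sequentially weakly lower semicontinuous. Let $w_n$ be a minimizer there. By comparison, the minimizer of $\Psi_n$ lies in this set. Since $F\ge0$, it follows that $m_n\le0$.

For $u\in\Wo$ put $v=(u-\bar w)^+$ and $v_1=(v-\delta/2)^+$. Since $\int a(D\bar w)\cdot Dv=\int(A\bar w)v$, we have
\[
\varphi_n(u)-\varphi_n(u\wedge\bar w)=\int_\Omega\mathcal B+\int_\Omega\int_{\bar w}^{\bar w+v}\big(A\bar w-h_n(z,x)\big)\,dx\,dz,
\]
where $\mathcal B=G(D\bar w+Dv)-G(D\bar w)-a(D\bar w)\cdot Dv$. By \eqref{robust} and $H(f)$(i), the last term is at least
\[
\omega\int_\Omega v-C\int_{\{v>\delta\}}v^r\ge\omega\int_\Omega v-C\|v_1\|^r.
\]
Convexity gives $\mathcal B\ge0$. Since $D\bar w$ is bounded, we also have $\mathcal B\ge c|Dv|^p-C$. So for $0<t<1$,
\[
\int_\Omega\mathcal B\ge t\int_{\{v>\delta/2\}}\mathcal B\ge tc\|v_1\|^p-\frac{2tC}{\delta}\int_\Omega v.
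\]
Fix $t$ with $2tC/\delta\le\omega$. We obtain
\[
\varphi_n(u)\ge m_n+cP(u)^p-CP(u)^r,
\]
with constants independent of $n$. As $r>p$, this gives $\rho$ and $d_0$. Since $P$ is continuous and $P(w_n)=0$, the point $w_n$ is a local minimizer of $\varphi_n$, and hence a critical point. Comparison gives $w_n\ge\psi$.
\end{proof}

\begin{prop}\label{compact}
Let $\lambda_n\in[\lambda_0,\lambda^*]$ with $\lambda_n\to\lambda$, and write $\varphi_n=\varphi_{\lambda_n,n}$. Suppose that
\[
\varphi_n(u_n)\le C,\qquad(1+\|u_n\|)\varphi_n'(u_n)\to0.
\]
Then $\|u_n^-\|\to0$, and $(u_n-\eps)^+$ is bounded in $\Wo$ for each $\eps>0$. A subsequence converges to some $u\in S_\lambda$, a.e.\ and in $L^s(\Omega)$ for every $s<p^*$.
\end{prop}

\begin{proof}
Write $h_n=h_{\lambda_n,n}$. Since $h_n\ge0$, testing with $-u_n^-$ gives $\|u_n^-\|\to0$. Under $\Hc$, set $\eta=1$ and $\theta(x)=\int_1^x\vartheta$, and take any $\mu\in(p,p^*)$. Then $a(y)\cdot y\le\mu G(y)+C$ in both cases.

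Put $v_n=(u_n-\eta)^+$. Splitting the energy at the level $\eta$ gives
\begin{equation}\label{split}
\varphi_n(u_n)=\varphi_n(u_n\wedge\eta)+\int_\Omega G(Dv_n)-\int_{\{u_n>\eta\}}\int_\eta^{u_n}h_n(z,x)\,dx\,dz.
\end{equation}
Since $\Psi_n\ge0$, we have $\varphi_n(u_n\wedge\eta)\ge-\int F(z,\eta)$. Hence
\begin{equation}\label{e1}
\int_\Omega G(Dv_n)\le C+\int_{\{u_n>\eta\}}\big[\lambda^*\theta(u_n)+F(z,u_n)\big].
\end{equation}
Testing with $v_n$ gives $\int f(z,u_n)v_n\le\mu\int G(Dv_n)+C$. Together with \eqref{e1}, this yields
\begin{equation}\label{e2}
\int_{\{u_n>\eta\}}\big[(u_n-\eta)f(z,u_n)-\mu F(z,u_n)-\mu\lambda^*\theta(u_n)\big]\le C.
\end{equation}

We claim that $v_n$ is bounded in $\Wo$. Note that $\theta(u_n)\le C(1+v_n)$ on $\{u_n>\eta\}$. Under $\Hc$, the integrand in \eqref{e2} is at least $cu_n^{p^*}-C$. So $v_n$ is bounded in $L^{p^*}$, and the claim follows from \eqref{e1}.

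Under $\Hs$, let $Q_n=F(z,u_n)/u_n^p$ where $v_n\ge1$, and $Q_n=0$ elsewhere. By \eqref{nq} and \eqref{e2}, $Q_n$ is bounded in $L^\kappa$. Suppose that $\|v_n\|\to\infty$ along a subsequence. Since $p\kappa'<p^*$, we may assume that $y_n=v_n/\|v_n\|\to y$ a.e.\ and in $L^{p\kappa'}$. We have $Q_n\to\infty$ a.e.\ on $\{y>0\}$, so $y=0$ by Fatou's lemma. Dividing \eqref{e1} by $\|v_n\|^p$, we get
\[
c\le o(1)+C\|Q_n\|_\kappa\|y_n\|^p_{p\kappa'}\to0,
\]
which is absurd. This proves the claim.

Thus $u_n$ is bounded in $L^s$ for every finite $s\le p^*$. Testing with $(u_n-\eps)^+$ shows that these functions are bounded in $\Wo$. Since $\vartheta_n\le\vartheta(\psi)$, the sequence $h_n(z,u_n)$ is bounded in $L^{r'}_{\loc}$. Testing with $\zeta^pu_n$, where $0\le\zeta\in C_c^\infty(\Omega)$, then shows that $u_n$ is bounded in $W^{1,p}_{\loc}$.

Along a subsequence, $u_n\to u\ge0$ weakly in $W^{1,p}_{\loc}$, a.e., and in $L^s$ for $s<p^*$. Also $(u-\eps)^+\in\Wo$ for all $\eps>0$. Theorem \ref{known}(c) allows us to pass to the limit in the equation:
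\[
Au=\lambda\vartheta(\max\{u,\psi\})+f(z,u).
\]
Comparison gives $u\ge\psi$, so $u\in S_\lambda$.
\end{proof}

\begin{prop}\label{extremal}
We have $\mathcal L=(0,\lambda^*]$.
\end{prop}

\begin{proof}
Let $\lambda_n\uparrow\lambda^*$ with $\lambda_n<\lambda^*$. Proposition \ref{well} gives a critical point of $\varphi_{\lambda_n,n}$ with nonpositive energy. Applying Proposition \ref{compact} to these points, we get $S_{\lambda^*}\ne\emptyset$.
\end{proof}

For the rest of the section, fix $\lambda=\lambda_0\in(0,\lambda^*)$ and keep the notation of Proposition \ref{well}. If $p<N$, let $\mathcal S$ be the best constant in the inequality $\mathcal S\|u\|_{p^*}^p\le\|Du\|_p^p$.

\begin{prop}\label{path}
There are $T,\Lambda>0$, independent of $n$, and paths $\xi_n\in C([0,T],\Wo)$ with
\[
\xi_n(0)=w_n,\qquad\varphi_n(\xi_n(T))<m_n,\qquad\max_{[0,T]}\varphi_n\circ\xi_n\le m_n+\Lambda.
\]
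Under $\Hc$, we can take $\Lambda<\mathcal S^{N/p}/N$.
\end{prop}

\begin{proof}
We may assume that $0\in\Omega$. Fix $k,R_0>0$ with $\psi\ge k$ on $B_{R_0}\Subset\Omega$. Given $R\le R_0$ and $0\le V\in W^{1,p}_0(B_R)$, define
\[
\xi_n(t)=\max\{w_n,k+tV\}\ \text{ in }B_R,\qquad\xi_n(t)=w_n\ \text{ elsewhere}.
\]
Since $w_n\ge k$ in $B_R$, this is a path in $\Wo$ starting at $w_n$. We have $\xi_n(t)\ge w_n$, so the singular term can only lower the energy. Moreover, $G\ge0$, $F(z,\cdot)$ is nondecreasing and $w_n\le\bar w$. Hence
\begin{equation}\label{pathest}
\varphi_n(\xi_n(t))-m_n\le\mathcal E(t):=\int_{B_R}\big[G(tDV)-F(z,k+tV)\big]+CR^N,
\end{equation}
with $C$ independent of $n$, $R$ and $V$. Under $\Hs$, take any $V\ne0$. Fatou's lemma gives $\mathcal E(t)/t^p\to-\infty$, and the assertion follows.

Now assume $\Hc$, and put $\alpha=(N-p)/p$. Let $U(z)=C(1+|z|^{p'})^{-\alpha}$ be the Aubin--Talenti function \cite{Tal}, normalized by $\int|DU|^p=\int U^{p^*}=\mathcal S^{N/p}$. Set $U_\eps(z)=\eps^{-\alpha}U(z/\eps)$. Both $U^{p^*-1}$ and $|DU|^{q_0}$ are integrable on $\RR^N$, the latter because $q_0>N(p-1)/(N-1)$. By scaling,
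\begin{equation}\label{scaling}
\int_{\RR^N}U_\eps^{p^*-1}=c\,\eps^\alpha,\qquad\int_{\RR^N}|DU_\eps|^{q_0}=C\eps^\alpha.
\end{equation}
Choose
\[
R=\eps^{\alpha/(N-1)},\qquad V=(U_\eps-U_\eps(R))^+,
\]
where $U_\eps(R)$ is the value of $U_\eps$ on $\partial B_R$. As $\eps\to0$, we have
\[
R/\eps\to\infty,\qquad R^N=o(\eps^\alpha),\qquad U_\eps(R)\le C\eps^{\frac{\alpha}{p-1}}R^{-\frac{N-p}{p-1}}=CR\to0.
\]

Fix $T>1$ with $T^p/p<T^{p^*}/p^*$. The estimates below are uniform for $t\in[0,T]$. By \eqref{q0}, for each $\sigma>0$ we have $G(y)\le|y|^p/p+\sigma|y|^{q_0}+C_\sigma$. So \eqref{scaling} gives
\[
\int_{B_R}G(tDV)\le\frac{t^p}{p}\mathcal S^{N/p}+o(\eps^\alpha).
\]
For small $\eps$ we have $k+tV\ge k/2+tU_\eps$ in $B_R$. By the convexity of $x^{p^*}$,
\[
F(z,k+tV)\ge\frac{(tU_\eps)^{p^*}}{p^*}+\frac k2(tU_\eps)^{p^*-1}\quad\text{in }B_R.
\]
Also $\int_{\RR^N\setminus B_R}U_\eps^{p^*}\le U_\eps(R)\int_{\RR^N} U_\eps^{p^*-1}=o(\eps^\alpha)$. Altogether,
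\[
\mathcal E(t)\le\Big(\frac{t^p}{p}-\frac{t^{p^*}}{p^*}\Big)\mathcal S^{N/p}-c\,t^{p^*-1}\eps^\alpha+o(\eps^\alpha).
\]
The expression in parentheses attains its maximum $1/N$ only at $t=1$. So for small $\eps$ we have $\max_{[0,T]}\mathcal E<\mathcal S^{N/p}/N$ and $\mathcal E(T)<0$.
\end{proof}

\begin{prop}\label{two}
If $0<\lambda<\lambda^*$, then $S_\lambda$ has at least two elements.
\end{prop}

\begin{proof}
Since $\varphi_n(\xi_n(T))<m_n$, Proposition \ref{well} gives $P(\xi_n(T))>\rho$. Every path from $w_n$ to $\xi_n(T)$ therefore meets $\{P=\rho\}$, and the mountain pass level lies in $[m_n+d_0,m_n+\Lambda]$. By Theorem \ref{MP}, we can choose $u_n$ with
\begin{equation}\label{levels}
\begin{gathered}
d_0-\tfrac1n\le\varphi_n(u_n)-m_n\le\Lambda+\tfrac1n,\\
(1+\|u_n\|+\|w_n\|)\,\|\varphi_n'(u_n)\|_{W^{-1,p'}}\le\tfrac1n.
\end{gathered}
\end{equation}
By Proposition \ref{compact}, along a subsequence $w_n\to u_0\in S_\lambda$ and $u_n\to\hat u\in S_\lambda$. Since $\psi\le w_n\le\bar w$, we have $w_n\to u_0$ in $L^r$. Suppose that $\hat u=u_0$.

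We claim that $u_n\to u_0$ in $L^r$. This is known under $\Hs$, so assume $\Hc$ and $r=p^*$. Put $M=1+\|\bar w\|_\infty$ and $v_n=(u_n-M)^+$. Then $v_n$ is bounded in $\Wo$, $|\{v_n>0\}|\to0$, and $u_n\wedge M\to u_0$ in $L^{p^*}$. We may assume that $\|v_n\|^p\to\ell$.

Recall the asymptotics of $G(y)$ and $a(y)\cdot y$. Also, $h_n(z,M+x)=x^{p^*-1}+o(x^{p^*-1})$ as $x\to\infty$, uniformly in $z$ and $n$. Since $|\{v_n>0\}|\to0$, the lower order terms contribute $o(1)$ to the integrals below. Testing with $v_n$ gives $\int v_n^{p^*}\to\ell$. By the Sobolev inequality, either $\ell=0$ or $\ell\ge\mathcal S^{N/p}$. The identity \eqref{split}, with $M$ in place of $\eta$, gives
\[
\varphi_n(u_n)=\varphi_n(u_n\wedge M)+\ell/N+o(1).
\]
Since $\Psi_n$ is convex and $w_n$ is a critical point of $\varphi_n$,
\[
\Psi_n(u_n\wedge M)-\Psi_n(w_n)\ge\int_\Omega f(z,w_n)(u_n\wedge M-w_n)\to0.
\]
Hence $\varphi_n(u_n\wedge M)\ge m_n+o(1)$. Now \eqref{levels} gives $\ell/N\le\Lambda<\mathcal S^{N/p}/N$. Thus $\ell=0$, and the claim follows.

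Finally, we use the convexity of $\Psi_n$ at $u_n$, together with \eqref{levels}:
\[
\Psi_n(u_n)-\Psi_n(w_n)\le\langle\Psi_n'(u_n),u_n-w_n\rangle=\int_\Omega f(z,u_n)(u_n-w_n)+o(1)\to0.
\]
Also $\int[F(z,u_n)-F(z,w_n)]\to0$. So $\limsup(\varphi_n(u_n)-m_n)\le0$, contrary to \eqref{levels}. Therefore $\hat u\ne u_0$.
\end{proof}

\section{The minimal positive solution}

\begin{prop}\label{minimal}
Under the hypotheses of Theorem \ref{main}, assertion {\rm(d)} holds.
\end{prop}

\begin{proof}
Let $\lambda\in\mathcal L=(0,\lambda^*]$. Proposition \ref{subsup} gives $u^*_\lambda\in S_\lambda$ lying below every supersolution. In particular, $u_\lambda^*$ is the smallest element of $S_\lambda$, and $u^*_\nu\le u^*_\lambda$ for $\nu<\lambda$.

Suppose that $\nu<\lambda$ and that the two functions take the same value $x_0$ at some $z_0\in\Omega$. By continuity and $H(f)$(iii), in a small ball around $z_0$ we have
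\[
Au^*_\lambda-Au^*_\nu\ge\tfrac12(\lambda-\nu)\vartheta(x_0)>0.
\]
This contradicts Proposition \ref{strong}, so $u^*_\nu<u^*_\lambda$ in $\Omega$.

If $\nu_j\uparrow\lambda$, then $(u^*_{\nu_j})$ is relatively compact in $\mathcal C$ by Proposition \ref{reg}. Every limit point belongs to $S_\lambda$ and lies below $u^*_\lambda$, so it equals $u^*_\lambda$.
\end{proof}

Propositions \ref{reg}, \ref{finite}, \ref{extremal}, \ref{two} and \ref{minimal} together prove Theorem \ref{main}.

\section{Sharpness of the hypotheses}

We prove Theorem \ref{sharp}. Here $\Omega=B_R$ with $R<1$, $\vartheta(x)=x^{-\beta}$, and $A$ is $-\Delta_p$ or $-\Delta_p-\Delta_q$. In both examples, $h_1(z,x)=H(|z|^{p'},x)$, where $H=H(t,x)$ is of class $C^1$ on $[0,1]\times(0,\infty)$ and, for some $k>0$,
\begin{equation}\label{H}
\partial_tH<0\ \text{ everywhere},\qquad\partial_xH\le0\ \text{ for }x\le k.
\end{equation}
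The first lemma uses the moving plane method of \cite{GNN}. The strict inequality in \eqref{H} lets us apply it despite the degeneracy of $A$.

\begin{lemma}\label{radial}
Under \eqref{H}, every $u\in S_1$ is radial.
\end{lemma}

\begin{proof}
For $0<s<R$ put $\Sigma_s=\{z\in B_R:z_1>s\}$. Let $z^s$ be the reflection of $z$ in the plane $z_1=s$, and let $u_s(z)=u(z^s)$. We have $u\le u_s$ on $\partial\Sigma_s$, and
\[
|z|^{p'}-|z^s|^{p'}\ge2s^{p'}(z_1-s)\quad\text{in }\Sigma_s.
\]
By \eqref{H}, $Au\le Au_s$ at those points of $\Sigma_s$ where $u_s<u\le k$. So for $s$ near $R$, comparison gives $u\le u_s$ in $\Sigma_s$. Let $(s_0,R)$ be the largest open interval ending at $R$ on which this holds, and suppose that $s_0>0$. Then $u\le u_{s_0}$ in $\Sigma_{s_0}$.

We claim that
\[
\sup\Big\{\frac{(u-u_s)^+(z)}{z_1-s}:z\in\Sigma_s,\ u(z)\ge k\Big\}\to0\quad\text{as }s\to s_0,
\]
where $\sup\emptyset=0$. Otherwise, points at which the quotient stays away from zero accumulate at some $z\in B_R$ with $z_1\ge s_0$. If $z_1>s_0$, then $u(z)>u_{s_0}(z)$. If $z_1=s_0$, then $\partial_1u(z)>0$. Both contradict $u\le u_{s_0}$.

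So let $s$ be close to $s_0$. At points of $\Sigma_s$ where $u>\max\{k,u_s\}$, we have $u_s\ge k/2$ and
\[
Au-Au_s\le C(u-u_s)-c(z_1-s)\le0.
\]
Comparison again gives $u\le u_s$ in $\Sigma_s$, which contradicts the choice of $s_0$. Thus $s_0=0$. The same argument applies in every direction, so $u$ is radial.
\end{proof}

\begin{lemma}\label{small}
Assume \eqref{H}. Suppose that there is $M_0$ such that, for all small $R$, every $u\in S_1$ satisfies $u\le M_0$. Then, for all small $R$, we have $2\in\mathcal L$ and $S_1$ has exactly one element.
\end{lemma}

\begin{proof}
Let $K=2\vartheta(k/2)+\sup\{f(z,x):|z|\le1,\ x\le M_0+k\}$. By \eqref{torsion}, $\bar u=k/2+\psi_K\le k$ for small $R$. Then $\bar u$ is a supersolution for $\lambda=1$ and for $\lambda=2$, so $1,2\in\mathcal L$. By comparison, every $u\in S_1$ satisfies $u\le\bar u\le k$. Since $H$ is nonincreasing in $x$ on $(0,k]$, comparison also gives uniqueness.
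\end{proof}

It remains to find $M_0$ in each case. We write radial functions as functions of $s=|z|$. Radial solutions are strictly decreasing because $h_1>0$.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(A)}]
Put $\gamma=p/(r-p)$ and $b=\gamma(p-1)+p$. The assumption $r>p(N-1)/(N-p)$ means exactly that $b<N$. So there is $\Phi\in C^1[0,\infty)$ with $\Phi'<0$, $\inf\Phi>0$, and $\Phi(t)=\gamma^{p-1}(N-bt)$ on $[0,1]$. Define
\[
f_0(s,x)=x^{r-1}\Phi\big(s^{p'}x^{p'/\gamma}\big).
\]
For every $\eps>0$, the function $U(s)=(\eps+s^{p'})^{-\gamma/p'}$ satisfies $s^{p'}U^{p'/\gamma}<1$ and $|U'|^{p-1}=\gamma^{p-1}sU^{r-1}$. Therefore
\[
-\Delta_pU=\gamma^{p-1}U^{r-1}\big(N-bs^{p'}U^{p'/\gamma}\big)=f_0(s,U)\quad\text{in }\RR^N.
\]
(Explicit solutions of this shape were used by Lin \& Ni \cite{LN}.)

Choose $M$ so that $x^{-\beta}\le\frac12x^{r-1}\inf\Phi$ for $x\ge M$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,M]$ and $\chi=1$ on $[2M,\infty)$. Set
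\[
f(z,x)=f_0(|z|,x)-\chi(x)x^{-\beta}.
\]
This function is continuous and comparable to $x^{r-1}$, so $H(f)$ holds. Also \eqref{H} holds, and $h_1=f_0$ for $x\ge2M$.

Let $R^{p'}<(2M)^{-p'/\gamma}-(3M)^{-p'/\gamma}$, and suppose that $u\in S_1$ has $u(0)>3M$. Choose $\eps$ so that $U(0)=u(0)$. Then $U>2M$ on $[0,R]$. Let $s_1<R$ be the point where $u(s_1)=2M$. On $[0,s_1]$, both $u$ and $U$ solve
\[
v(s)=u(0)-\int_0^s\Big(t^{1-N}\int_0^t\varsigma^{N-1}f_0(\varsigma,v(\varsigma))\,d\varsigma\Big)^{\frac1{p-1}}dt.
\]
For $x\in[2M,u(0)]$, the function $f_0$ is Lipschitz in $x$ and lies between two positive constants. Hence
\[
|u-U|(s)\le C\int_0^st^{\frac1{p-1}}\max_{[0,t]}|u-U|\,dt.
\]
Gronwall's lemma gives $u=U$ on $[0,s_1]$, which is false at $s_1$. So Lemma \ref{small} applies with $M_0=3M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(B)}]
Conditions $H(f)$ and \eqref{H} are immediate. Let $u\in S_1$. Put $\alpha=(N-p)/p$, $w=-u'$, and write $h_1(z,u)=u^{p^*-1}+e(s)$, where $e\ge0$. The equation reads
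\begin{equation}\label{ode}
m(s):=s^{N-1}(w^{p-1}+w^{q-1})=\int_0^st^{N-1}(u^{p^*-1}+e)\,dt.
\end{equation}
In this proof, $c$ and $C$ depend only on $N,p,q$.

\emph{Step 1: $u(s)\le Cs^{-\alpha}$.} If $s\,u(s)^{p^*-1}\le4N$, this follows from $\alpha(p^*-1)>1$ and $s<1$. Otherwise, \eqref{ode} gives $w^{p-1}+w^{q-1}\ge tu^{p^*-1}/N\ge2$ for $t\in[s/2,s]$. On this interval we then have $w\ge1$ and $2w^{p-1}\ge tu^{p^*-1}/N$, so
\[
\big(u^{-\frac{p^*-p}{p-1}}\big)'\ge c\,t^{\frac1{p-1}}.
\]
Integration gives $u(s)\le Cs^{-p/(p^*-p)}=Cs^{-\alpha}$.

\emph{Step 2: a Pohozaev inequality.} Let $\eps>0$, and let $s$ be such that $\eps/2\le u(s)\le\eps$. Then $e\le C_\eps$ on $[0,s]$. Set
\[
\Pi(t)=t^N\Big(\frac{p-1}{p}w^p+\frac{q-1}{q}w^q+\frac{u^{p^*}}{p^*}\Big)-\alpha\,u\,m.
\]
Using \eqref{ode}, we find that
\[
\Pi'(t)=t^{N-1}\Big[-N\Big(\frac1q-\frac1p\Big)w^q+e\,(tw-\alpha u)\Big].
\]
We have $\Pi(0)=0$ and $\Pi(s)\ge-\alpha\eps m(s)$. Integrating and using Young's inequality, we get
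\begin{equation}\label{poh}
I(s):=\int_0^st^{N-1}w^q\,dt\le C\eps\,m(s)+C_\eps s^N.
\end{equation}

\emph{Step 3: the reverse estimate.} Put $v=u-u(s)$ on $[0,s]$. Note that $p^*-1=q_0+q_0/\alpha$. By Step 1 and the assumption $q\ge q_0$,
\[
v^{p^*-1}\le C(v/t)^{q_0}\le C\big(1+(v/t)^q\big).
\]
Since $q<N$, Hardy's inequality gives $\int_0^st^{N-1}(v/t)^q\,dt\le CI(s)$. So \eqref{ode} and \eqref{poh} yield
\[
m(s)\le CI(s)+C_\eps s^N\le C\eps\,m(s)+C_\eps s^N.
\]

Fix $\eps$ with $C\eps\le\frac12$. Then $w(s)^{p-1}\le C_\eps s$ whenever $\eps/2\le u(s)\le\eps$. If $u(0)>\eps$, integration over the set of such $s$ gives $\eps/2\le C_\eps R^{p'}$. This fails for small $R$, so Lemma \ref{small} applies with $M_0=\eps$.
\end{proof}

\begin{remark}
The $z$-dependent term in (B) is used only in Lemma \ref{radial}. For the pure power $f=x^{p^*-1}$, the same proof shows that $\lambda^*\ge2$ and that $S_1$ contains exactly one radial function when $R$ is small.
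\end{remark}

\end{document}
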